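\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The Daugavet equation for Lipschitz maps\\ not almost fixing a copy of $C(S)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a compact metric space without isolated points. We show that the Daugavet equation $\|\Id+T\|=1+\|T\|$ holds, in the Lipschitz norm, for every Lipschitz map $T$ on $C(S)$ that does not almost fix a copy of $C(S)$. The result comes with a sharp constant and extends to $C^*$-algebras without minimal projections. Examples show that the word ``almost'' cannot be omitted, and that on a general space with the Daugavet property even a compact Lipschitz map may fail the equation.
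\end{abstract}

\section{Introduction}

For a Lipschitz map $T\colon X\to X$ on a Banach space we write $\|T\|$ for its Lipschitz constant, which is the operator norm if $T$ is linear. The {\em Daugavet equation\/} is the identity
\begin{equation}\label{DE}
\|\Id+T\|=1+\|T\|,
\end{equation}
found by Daugavet \cite{Dau} for compact operators on $C[0,1]$. We measure its failure by the defect
$$
\delta(T)=1+\|T\|-\|\Id+T\|\in[0,2].
$$
A space has the {\em Daugavet property\/} if all its rank-one operators satisfy (\ref{DE}).

Weis and Werner \cite{WW} proved (\ref{DE}) for the linear operators on $C(S)$ that fix no copy of $C(S)$, where $S$ is compact, metrizable and without isolated points. The published version of their paper covers nonmetrizable $S$, with $C[0,1]$ as the excluded subspace; see also the theory of narrow operators in \cite{KP}, \cite{KSW}. Shvidkoy \cite{Shv} obtained (\ref{DE}) for operators fixing no copy of $\ell^1$ on any space with the Daugavet property. By Oikhberg's theorem \cite{Oik}, such spaces include the $C^*$-algebras without minimal projections.

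For nonlinear maps the closest earlier result is that of Kadets, Mart\'{\i}n, Mer\'{\i} and Werner \cite{KMMW}. On a space with the Daugavet property they prove (\ref{DE}) when the set of all slopes $(Tx-Ty)/\|x-y\|$ is slicely countably determined, for instance when it contains no $\ell^1$-sequence. This restricts $T$ at all scales at once, and a compact Lipschitz map need not qualify. Locally compact Lipschitz perturbations of the identity on $L^p$-spaces are studied in \cite{FC}.

Our aim is to prove the Weis--Werner theorem for arbitrary Lipschitz maps, without any differentiability assumption. Let us say that $T$ {\em almost fixes a copy\/} of a Banach space $E$ if there is $c>0$ such that for every $\eps>0$ one can find $z\in X$, $r>0$ and a linear map $J\colon E\to X$ with $\|J\|\le1$ and
$$
\|T(z+rJy)-T(z+rJy')\|\ge r\bigl(c\|y-y'\|-\eps\bigr)\qquad\forall y,y'\in B_E .
$$
For linear $T$ this says precisely that $T$ fixes a copy of $E$, that is, $T$ is bounded below on a subspace isomorphic to $E$.

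\begin{theo}\label{T1}
Let $X$ be either $C(S)$, for a compact Hausdorff space $S$ without isolated points, or a $C^*$-algebra without minimal projections. Let $T\colon X\to X$ be Lipschitz with $\delta(T)>0$. Then for every separable Banach space $E$ and every $\eps>0$ there are $z\in X$, $r>0$ and a linear isometry $J\colon E\to X$ such that
\begin{equation}\label{main}
\Bigl\|\sum_i t_i\bigl(T(z+rJy_i)-Tz\bigr)\Bigr\|
\ge r\Bigl(\frac{\delta(T)}2\Bigl\|\sum_i t_iy_i\Bigr\|-\eps\sum_i|t_i|\Bigr)
\end{equation}
for all finite families of $y_i\in B_E$ and $t_i\in\R$. The ball $z+rB_X$ can be chosen inside a member of any given open cover of $X$.

In particular, a Lipschitz map on $X$ satisfies the Daugavet equation if it does not almost fix a copy of $C[0,1]$, or if $X$ is separable and it does not almost fix a copy of $X$.
\end{theo}

The constant $\delta(T)/2$ is optimal, since $T=-t\,\Id$ has defect $2t$ for $0<t\le1$. On these spaces the following consequence contains the $\ell^1$-case of \cite{KMMW}, and it applies to all locally compact Lipschitz maps.

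\begin{cor}\label{C1}
Let $X$ be as above and let $T\colon X\to X$ be Lipschitz. Suppose that each point has a neighbourhood $U$ such that every sequence in $T(U)$ has a weak Cauchy subsequence. Then $T$ satisfies the Daugavet equation.
\end{cor}

Indeed, otherwise we apply (\ref{main}) to the unit vectors of $E=\ell^1$, with $\eps<\delta(T)/2$, and obtain a sequence in some $T(U)-Tz$ that is equivalent to the basis of real $\ell^1$.

Section~2 contains the proof of Theorem~\ref{T1} for $C(S)$. In Section~3 we treat $C^*$-algebras, where $T$ turns out to be large on a whole hereditary subalgebra. For linear operators this determines exactly which spaces, separable or not, can play the part of $C[0,1]$. Section~4 disproves the two strengthenings that the linear theory suggests. First, the error term in (\ref{main}) cannot be removed, even if nonlinear copies of $E$ are admitted. Second, Shvidkoy's theorem has no counterpart of this kind, because Corollary~\ref{C1} fails on some space with the Daugavet property.

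Both proofs of Theorem~\ref{T1} rest on the observation that a function is nearly affine around the midpoint of a segment on which its slope is nearly maximal. This idea is a familiar one in nonlinear Banach space theory; see \cite{BJLPS} and \cite[Ch.~10]{BL}. We need it in the following form.

\begin{lemma}\label{L1}
Let $f\colon X\to\R$ and $N\colon X\to(-\infty,\infty]$ satisfy $f(x+tk)-f(x)\le tN(k)$ for all $x,k\in X$ and $t>0$. Suppose that $z,h,w\in X$, $r,\eta>0$ and $\tau\in\R$ are such that
$$
f(z+rh)-f(z-rh)\ge 2r\bigl(N(h)-\eta\bigr),\qquad N(h\pm w)\le N(h)\pm\tau+\eta .
$$
Then $|f(z+rw)-f(z)-r\tau|\le3r\eta$.
\end{lemma}

\begin{proof}
Put $\Delta=f(z+rh)-f(z-rh)$. Then
\begin{align*}
f(z+rw)-f(z)&=[f(z+rw)-f(z-rh)]+[f(z+rh)-f(z)]-\Delta\\
&\le rN(h+w)+rN(h)-\Delta\le r(\tau+3\eta),\\
f(z)-f(z+rw)&=[f(z)-f(z-rh)]+[f(z+rh)-f(z+rw)]-\Delta\\
&\le rN(h)+rN(h-w)-\Delta\le r(-\tau+3\eta).\qedhere
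\end{align*}
\end{proof}

The scalar field $\KK$ of $C(S)$ may be real or complex. All $C^*$-algebras are complex and nonzero, and they need not have a unit.

\section{Proof of Theorem 1.1 for $C(S)$}

We start with some preparations that will also serve in Section~3. Let $T\colon X\to X$ be Lipschitz, put $L=\|T\|$ and $\delta=\delta(T)$, and fix $0<c<\delta/2$ and $\eps>0$.

A {\em difference quotient in direction\/} $h$ is a vector
$$
g=\frac{T(z+rh)-T(z-rh)}{2r}\qquad(z\in X,\ r>0).
$$
It satisfies
\begin{equation}\label{dq}
\|g\|\le L\|h\|,\qquad \|h+g\|\le(1+L-\delta)\|h\|,
\end{equation}
and for $t>0$ the vector $g/t$ is a difference quotient in direction $h/t$. Cutting the segment $[z-rh,z+rh]$ into $n$ equal parts exhibits $g$ as the mean of $n$ difference quotients in direction $h$. Since the segment is compact, this gives the following localization principle.
\begin{itemize}
\item[(L)] Given an open cover of $X$ and $\varphi\in X^*$, we can replace $z$ and $r$, keeping $h$ and not decreasing $\re\varphi(g)$, so that $z+rB_X$ lies in a member of the cover.
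\end{itemize}

Next we introduce a penalty function. Put $\gamma=\delta/2-c\in(0,1)$ and choose $\kappa>0$ with $4\kappa\le\gamma^2$ and $2\kappa L<\gamma$. Then
\begin{equation}\label{level}
L-2\kappa L-2c>L-\delta+\gamma .
\end{equation}
Let $\chi$ be a nondecreasing $C^1$-function that equals $0$ on $[0,1-2\kappa]$ and $2$ on $[1-\kappa,\infty)$, and define
$$
q(\alpha)=c|1-\alpha|+\chi(|\alpha|)\qquad(\alpha\in\KK).
$$
This function is nonnegative and Lipschitz, and it is $C^1$ away from $\alpha=1$. We regard its gradient as an element of $\KK$. We have
\begin{itemize}
\item[(q1)] $q(\alpha)\le2c$ if $|\alpha|\le1-2\kappa$, and $q(\alpha)\ge2$ if $|\alpha|\ge1-\kappa$;
\item[(q2)] $|\nabla q(\alpha)|\ge c$ if $|1-\alpha|\ge\gamma$.
\end{itemize}
To see (q2), note that the gradient of the first summand is $c(\alpha-1)/|\alpha-1|$. That of the second is a nonnegative multiple of $\alpha$, and it vanishes unless $|\alpha|>1-2\kappa$. In that case the two make a nonobtuse angle, because
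$$
2\re\bigl((\alpha-1)\bar\alpha\bigr)=|\alpha|^2-1+|1-\alpha|^2\ge-4\kappa+\gamma^2\ge0 .
$$
By uniform continuity of the gradient there is $\rho_0\in(0,\kappa/2]$ such that
\begin{equation}\label{taylor}
\bigl|q(\alpha'+\beta)-q(\alpha')-\re\bigl(\overline{\nabla q(\alpha)}\,\beta\bigr)\bigr|\le\eps|\beta|
\end{equation}
whenever $|\alpha|\le1$, $|1-\alpha|\ge\gamma$, $|\alpha'-\alpha|\le\rho_0$ and $|\beta|\le\rho_0$.

For an open set $V\subset S$ we identify $C_0(V)$ with the functions in $C(S)$ that vanish off $V$.

\begin{prop}\label{P2}
Let $S$ be a compact Hausdorff space, $T\colon C(S)\to C(S)$ a Lipschitz map, $0<c<\delta(T)/2$ and $\eps>0$. Then there are a nonempty open set $V\subset S$, scalars $\omega,\theta$ of modulus $1$, a number $\lambda\ge c$, a function $z\in C(S)$ and $r>0$ such that
$$
\bigl|\re\omega\bigl(T(z+r\theta w)-Tz\bigr)(s)-\lambda r\re w(s)\bigr|\le\eps r
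\qquad\forall s\in V,\ w\in B_{C_0(V)} .
$$
The ball with centre $z$ and radius $r$ can be taken inside a member of any given open cover.
\end{prop}

\begin{proof}
Let $M$ be the supremum of the numbers
\begin{equation}\label{val}
\re\omega g(s)-q(\omega h(s)),
\end{equation}
where $s\in S$, $|\omega|=1$, $\|h\|\le1$ and $g$ is a difference quotient in direction $h$. Clearly $M\le L$. Directions of norm $1-2\kappa$, together with (q1) and (\ref{level}), show that $M>L-\delta+\gamma$.

Put $\rho=\rho_0$. Choose $s_0,\omega,h,g$ for which (\ref{val}) exceeds both $M-\eps\rho$ and $L-\delta+\gamma$, and let $z,r$ be the data defining $g$. By (L) we may assume that $z+rB_X$ lies in a member of the cover.

Let $\alpha=\omega h(s_0)$. Then $q(\alpha)<\delta-\gamma<2$, so $|\alpha|<1-\kappa$. Furthermore, (\ref{dq}) gives
$$
L-\delta+\gamma<\re\omega g(s_0)\le1+L-\delta-\re\alpha\le L-\delta+|1-\alpha| .
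$$
Hence $|1-\alpha|>\gamma$, and $\lambda=|\nabla q(\alpha)|\ge c$. Put $\theta=\bar\omega\,\nabla q(\alpha)/\lambda$. Let $V$ be the open neighbourhood of $s_0$ consisting of those $s$ for which (\ref{val}) exceeds $M-\eps\rho$ and $|h(s)-h(s_0)|<\rho$.

Fix $s\in V$ and $w\in B_{C_0(V)}$. Define $f(x)=\re\omega(Tx)(s)$, and let $N(k)=M+q(\omega k(s))$ for $\|k\|\le1$ and $N(k)=\infty$ otherwise. By the definition of $M$ we have $f(x+tk)-f(x)\le tN(k)$, and by the definition of $V$
$$
f(z+rh)-f(z-rh)\ge2r\bigl(N(h)-\eps\rho\bigr).
$$
Since $|h|\le1-\kappa/2$ on $V$, we have $\|h\pm\rho\theta w\|\le1$. Thus (\ref{taylor}) yields
$$
N(h\pm\rho\theta w)\le N(h)\pm\rho\lambda\re w(s)+\eps\rho .
$$
Lemma~\ref{L1} now gives the assertion, with $r\rho$ in place of $r$ and $3\eps$ in place of $\eps$.
\end{proof}

The other ingredient is a version of the Banach--Mazur embedding.

\begin{lemma}\label{L2}
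Let $V$ be a nonempty locally compact Hausdorff space without isolated points and let $E$ be separable. Then there is a linear map $J\colon E\to C_0(V)$ with $\|\re Jy\|=\|Jy\|=\|y\|$ for all $y\in E$.
\end{lemma}

\begin{proof}
The closure of a nonempty relatively compact open subset of $V$ has no isolated points, so it maps continuously onto $[0,1]$ by \cite{PS}. Extend such a map to a continuous $f\colon V\to[0,1]$ with compact support. The ball $B_{E^*}$ is weak$^*$ compact and metrizable, hence a continuous image of a Cantor set in $[1/2,1]$. Affine interpolation gives a weak$^*$ continuous surjection $\Gamma\colon[0,1]\to B_{E^*}$ with $\Gamma(0)=0$. Put $(Jy)(s)=\langle\Gamma(f(s)),y\rangle$.
\end{proof}

Now suppose that $S$ has no isolated points, and apply Lemma~\ref{L2} to the set $V$ of Proposition~\ref{P2}. Given $y_i\in B_E$ and $t_i\in\R$, pick $s\in V$ with $|\re J(\sum t_iy_i)(s)|=\|\sum t_iy_i\|$. Evaluation at $s$ shows that
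$$
\Bigl\|\sum_i t_i\bigl(T(z+r\theta Jy_i)-Tz\bigr)\Bigr\|\ge r\Bigl(c\Bigl\|\sum_i t_iy_i\Bigr\|-\eps\sum_i|t_i|\Bigr).
$$
This implies (\ref{main}) for the isometry $\theta J$, with $\eps+\gamma$ in place of $\eps$. As $\eps$ and $\gamma=\delta/2-c$ are arbitrarily small, Theorem~\ref{T1} is proved for $C(S)$. \qed

\section{Maps on $C^*$-algebras}

For a $C^*$-algebra $A$ we put $\tilde A=A+\mathbb C1\subset A^{**}$ and $\re x=(x+x^*)/2$. States of $A$ are extended normally to $A^{**}$. The support projection $p\in A^{**}$ of a hereditary $C^*$-subalgebra $D$ is the strong limit of an approximate unit of $D$. Here is the noncommutative form of Proposition~\ref{P2}.

\begin{theo}\label{T3}
Let $A$ be a $C^*$-algebra, $T\colon A\to A$ a Lipschitz map, $0<c<\delta(T)/2$ and $\eps>0$. Then there are a nonzero hereditary $C^*$-subalgebra $D$ with support projection $p$, unitaries $u,v,b\in\tilde A$, a number $\lambda\ge c$, an element $z\in A$ and $r>0$ such that
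\begin{equation}\label{nc}
\bigl\|p\,\re\bigl(u\,(T(z+rvw)-Tz)\,b\bigr)\,p-\lambda r\re w\bigr\|\le\eps r\qquad\forall w\in B_D .
\end{equation}
The ball $z+rB_A$ can be taken inside a member of any given open cover.
\end{theo}

We shall use three standard facts.
\begin{itemize}
\item Every element of the open unit ball of $\tilde A$ is a mean of unitaries \cite{KaPe}.
\item Kadison's transitivity theorem \cite[Th.~2.7.5]{Ped}: in an irreducible representation, a positive contraction (respectively, a unitary) acting on a finite-dimensional subspace is implemented there by a positive contraction in $A$ (respectively, a unitary in $\tilde A$).
\item Excision \cite[Prop.~2.2]{AAP}: for a pure state $\psi$ of $A$, a finite set $\mathcal F\subset\tilde A$ and $\eta>0$, there is a positive $a\in A$ of norm one with $\|a(x-\psi(x))a\|\le\eta/4$ for all $x\in\mathcal F$.
\end{itemize}
In the last situation let $D$ be the hereditary subalgebra generated by $(a-1/2)_+$. Its support projection $p\neq0$ is the spectral projection of $a$ for $(1/2,1]$. It is the product of $a$ and a Borel function of $a$ of norm at most $2$, whence
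\begin{equation}\label{exc}
\|pxp-\psi(x)p\|\le\eta\qquad\forall x\in\mathcal F .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T3}]
We keep $L,\delta,\gamma,\kappa,q,\rho_0$ from Section~2 and put
$$
C=L+\|q\|+2,\qquad\sigma=\eps\kappa/C,\qquad\Lambda=4/\sigma^2,\qquad
\rho=\min\{\rho_0,\ \eps/\Lambda,\ \eps\kappa^2/C\},
$$
where $\|q\|$ is the Lipschitz constant of $q$. For a pure state $\psi$, a unitary $b\in\tilde A$ and $k\in A$ define
\begin{align*}
V_\psi(k)&=\psi(k^*k+kk^*)-2|\psi(k)|^2,\\
G_{\psi,b}(k)&=\bigl|\psi\bigl(b^*(1-k)b\bigr)-|\psi(b)|^2\,\psi(1-k)\bigr|,\\
P_{\psi,b}(k)&=q(\psi(k))+G_{\psi,b}(k)+\Lambda V_\psi(k).
\end{align*}
With $\alpha=\psi(k)$ we have $V_\psi(k)=\psi\bigl((k-\alpha)^*(k-\alpha)+(k-\alpha)(k-\alpha)^*\bigr)\ge0$. Let $M\le L$ be the supremum of the numbers
\begin{equation}\label{val2}
\re\psi(b^*v^*gb)-P_{\psi,b}(v^*h),
\end{equation}
where $\psi$ is a pure state, $b,v\in\tilde A$ are unitary, $\|h\|\le1$ and $g$ is a difference quotient in direction $h$.

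For a direction $h$ of arbitrary norm we then have
\begin{equation}\label{maj}
\re\psi(b^*v^*gb)\le M+P_{\psi,b}(v^*h)+C(\|h\|-1)_+ .
\end{equation}
Indeed, if $t=\|h\|>1$, apply the definition of $M$ to $h/t$ and $g/t$. Then use that $\|h-h/t\|=t-1$, that $\|g-g/t\|\le L(t-1)$, that $G_{\psi,b}$ is $2$-Lipschitz, and that $V_\psi(k/t)\le V_\psi(k)$.

\smallskip
{\em Step 1: $M>L-\delta+\gamma$.}
Let $0<L'<L$. There are $x,y\in A$, a number $t>\|x-y\|$, an irreducible representation $\pi$ and unit vectors $\xi,\zeta$ with
$$
\re\langle\pi(Tx-Ty)\xi,\zeta\rangle>L't .
$$
Write $x-y=(t/n)(u_1+\dots+u_n)$ with unitaries $u_j\in\tilde A$. As in \cite{KMMW}, we pass from the segment to a polygon. Let $(d_\iota)$ be an approximate unit of $A$ and put
$$
y_{j,\iota}=y+(t/n)(u_1+\dots+u_j)d_\iota\qquad(0\le j\le n).
$$
Since $y_{n,\iota}\to x$, there are an index $j$ and a subnet along which
\begin{equation}\label{step}
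\re\langle\pi(Ty_{j,\iota}-Ty_{j-1,\iota})\xi,\zeta\rangle>L't/n .
\end{equation}

Put $\xi'=\pi(u_j^*)\zeta$. Let $\xi_1=(\xi-\xi')/\|\xi-\xi'\|$ if $\xi'\neq\xi$, and $\xi_1=\xi$ otherwise. The unit vectors $\xi$ and $\xi'$ have the same component $\xi_0$ orthogonal to $\xi_1$. Hence
$$
\xi=\beta\xi_1+\xi_0,\qquad \xi'=e^{i\vartheta}\beta\xi_1+\xi_0
$$
for some $\beta\in\mathbb C$ and $\vartheta\in\R$. By transitivity there are a positive contraction $a\in A$ and a unitary $b\in\tilde A$ with $\pi(a)\xi_1=\xi_1$, $\pi(a)\xi_0=0$ and $\pi(b)\xi_1=\xi$. Put
$$
\psi=\langle\pi(\cdot)\xi_1,\xi_1\rangle,\qquad v=u_je^{i\vartheta a},\qquad h_\iota=u_jd_\iota(1-2\kappa a),
$$
and let $g_\iota=(n/t)\bigl(T(y_{j-1,\iota}+(t/n)h_\iota)-Ty_{j-1,\iota}\bigr)$. This is a difference quotient in direction $h_\iota$, and $\|h_\iota\|\le1$. We have $\pi(v)\xi=\zeta$ and $\|h_\iota-u_jd_\iota\|\le2\kappa$, so (\ref{step}) gives
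$$
\re\psi(b^*v^*g_\iota b)=\re\langle\pi(g_\iota)\xi,\zeta\rangle>L'-2\kappa L .
$$

The contractions $\pi(v^*h_\iota)$ converge $*$-strongly to the normal operator $K=\pi\bigl(e^{-i\vartheta a}(1-2\kappa a)\bigr)$. It satisfies $K\xi_0=\xi_0$ and $K\xi_1=\alpha_0\xi_1$ with $|\alpha_0|=1-2\kappa$. Thus $\psi(v^*h_\iota)\to\alpha_0$ and $V_\psi(v^*h_\iota)\to0$. Since $\psi(b)=\beta$, also
$$
G_{\psi,b}(v^*h_\iota)\to\bigl|\langle(1-K)\xi,\xi\rangle-|\beta|^2(1-\alpha_0)\bigr|=0 .
$$
It follows from (q1) that $M\ge L'-2\kappa L-2c$. Now let $L'\to L$ and use (\ref{level}).

\smallskip
{\em Step 2: the choice of $D$.}
Choose new $\psi,b,v,h,g$ for which (\ref{val2}) exceeds both $M-\eps\rho$ and $L-\delta+\gamma$, and let $z,r$ be the data defining $g$. By (L) we may assume that $z+rB_A$ lies in a member of the cover. Put $k=v^*h$ and $\alpha=\psi(k)$. Since $P_{\psi,b}(k)<\delta-\gamma<2$, we get
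\begin{equation}\label{inner}
|\alpha|<1-\kappa,\qquad V_\psi(k)<\sigma^2/2 .
\end{equation}
By (\ref{dq}),
$$
\re\psi(b^*v^*gb)\le L-\delta+\re\psi\bigl(b^*(1-k)b\bigr)\le L-\delta+G_{\psi,b}(k)+|1-\alpha| .
$$
So (\ref{val2}) is at most $L-\delta+|1-\alpha|$, and therefore $|1-\alpha|>\gamma$. Write $\nabla q(\alpha)=\lambda\theta$ with $\lambda\ge c$ and $|\theta|=1$.

Choose $D$ and $p$ as in (\ref{exc}), for the set $\mathcal F$ consisting of
$$
k,\quad k^*k,\quad kk^*,\quad b,\quad b^*kb,\quad b^*v^*gb,\quad (k-\alpha)^*(k-\alpha),\quad (k-\alpha)(k-\alpha)^*
$$
and some $\eta\le\min\{\rho_0,\sigma^2/2,\eps,\eps/\Lambda\}$. Let $\Psi$ be the set of pure states $\psi'$ of $A$ with $\psi'(p)=1$. These differ from $\psi$ by at most $\eta$ on $\mathcal F$. If $\eta$ is small enough, (\ref{val2}) therefore still exceeds $M-\eps\rho$ when $\psi$ is replaced by any $\psi'\in\Psi$.

\smallskip
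{\em Step 3: the norm of $k+\rho w$.}
We claim that
\begin{equation}\label{room}
C(\|k+\rho w\|-1)_+\le3\eps\rho\qquad\forall w\in B_D .
\end{equation}
By (\ref{exc}) and (\ref{inner}), both $\|(k-\alpha)p\|$ and $\|p(k-\alpha)\|$ are at most $\sigma$. Hence
$$
\|p(k^*k-|\alpha|^2)\|=\|p(k-\alpha)^*k+\bar\alpha\,p(k-\alpha)\|\le2\sigma .
$$
Let $\xi$ be a unit vector in the universal representation and put $d=(1-\|k\xi\|^2)^{1/2}$. As $0\le1-k^*k\le1$, we have $\|(1-k^*k)\xi\|\le d$, and so
$$
\kappa\|p\xi\|\le(1-|\alpha|^2)\|p\xi\|\le d+2\sigma .
$$
Using $w=wp$ we obtain
$$
\|(k+\rho w)\xi\|\le1-\frac{d^2}2+\frac{\rho(d+2\sigma)}\kappa\le1+\frac{\rho^2}{2\kappa^2}+\frac{2\rho\sigma}\kappa .
$$
Now (\ref{room}) follows from the choice of $\sigma$ and $\rho$.

\smallskip
{\em Step 4: the penalty at $k+\rho w$.}
Fix $\psi'\in\Psi$ and $w\in B_D$, and put $\alpha'=\psi'(k)$. By (\ref{taylor}),
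$$
q\bigl(\psi'(k+\rho w)\bigr)\le q(\alpha')+\rho\lambda\re\bigl(\bar\theta\psi'(w)\bigr)+\eps\rho .
$$
Next, $\psi'(b^*wb)=\psi'\bigl((pbp)^*w(pbp)\bigr)$ and $\|pbp-\psi'(b)p\|\le2\eta$. Thus
$$
G_{\psi',b}(k+\rho w)-G_{\psi',b}(k)\le\rho\,\bigl|\psi'(b^*wb)-|\psi'(b)|^2\psi'(w)\bigr|\le4\eta\rho .
$$
Finally, since $w=pwp$ and $\|p(k-\alpha')p\|\le2\eta$,
\begin{align*}
V_{\psi'}(k+\rho w)-V_{\psi'}(k)&=2\rho\re\psi'\bigl((k-\alpha')^*w+w(k-\alpha')^*\bigr)+\rho^2V_{\psi'}(w)\\
&\le8\eta\rho+2\rho^2\le10\eps\rho/\Lambda .
\end{align*}

Let $f(x)=\re\psi'(b^*v^*(Tx)b)$, and let $N(h')$ be the right-hand side of (\ref{maj}) for the state $\psi'$ and the direction $h'$. Adding (\ref{room}) and the last three estimates, applied to $\pm\theta w$, gives
$$
N(h\pm\rho\theta vw)\le N(h)\pm\rho\lambda\re\psi'(w)+18\eps\rho .
$$
The other hypotheses of Lemma~\ref{L1} hold by (\ref{maj}) and Step~2. Consequently the self-adjoint element
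$$
x_w=\re\bigl(b^*v^*(T(z+r\rho\theta vw)-Tz)\,b\bigr)-\lambda r\rho\re w
$$
satisfies $|\psi'(x_w)|\le54\eps r\rho$ for all $\psi'\in\Psi$.

If $d\in D$ is a positive contraction and $\varphi$ is a pure state of $A$ with $\varphi(d^2)\neq0$, then $\varphi(d\,\cdot\,d)/\varphi(d^2)$ belongs to $\Psi$. Hence $\|dx_wd\|\le54\eps r\rho$. Letting $d$ tend to $p$, we get the same bound for $px_wp$. This is (\ref{nc}), with $b^*v^*$, $\theta v$, $r\rho$ and $54\eps$ in place of $u$, $v$, $r$ and $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1} for $C^*$-algebras]
Take $D$ from Theorem~\ref{T3} and a maximal abelian $C^*$-subalgebra $C_0(Y)$ of $D$. Suppose that $Y$ had an isolated point, with indicator $e$. Every self-adjoint element of $eAe=eDe$ would commute with $C_0(Y)$, and hence be a multiple of $e$. So $e$ would be a minimal projection, which is excluded.

Lemma~\ref{L2} therefore gives an isometry $J\colon E\to C_0(Y)\subset D$ with $\|\re Jy\|=\|y\|$. Taking real linear combinations in (\ref{nc}) we obtain (\ref{main}) for $vJ$, again with $\eps+\gamma$ in place of $\eps$.
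\end{proof}

For linear operators Theorem~\ref{T3} leads to a complete characterization. In the commutative case it goes back, in essence, to \cite{KP} and \cite{KSW}.

\begin{cor}\label{C3}
For a $C^*$-algebra $A$ and a Banach space $E$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] Every bounded linear operator on $A$ that fixes no copy of $E$ satisfies the Daugavet equation.
\item[\rm(ii)] $E$ embeds isomorphically into every nonzero hereditary $C^*$-subalgebra of $A$.
\end{itemize}
\end{cor}

\begin{proof}
Let $T$ be linear with $\delta(T)>0$. Applying (\ref{nc}) to $w$ and $iw$ gives $\|pu\,T(vw)\,bp-\lambda w\|\le2\eps\|w\|$ on $D$. For $\eps<c/2$ the operator $T$ is thus bounded below on $vD$. So (ii) implies (i).

Conversely, suppose that $E$ does not embed into a nonzero hereditary subalgebra $D$, and take a positive $a\in D$ of norm one. The operator $Tx=-axa$ has norm one and range in $D$, so it fixes no copy of $E$. But
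$$
x-axa=\begin{pmatrix}1-a&a\end{pmatrix}\begin{pmatrix}x\\ x(1-a)\end{pmatrix}
$$
shows that $\|\Id+T\|\le\sqrt2$.
\end{proof}

For example, (ii) holds with $E=A$ if $A$ is unital, simple and purely infinite, since then every nonzero hereditary subalgebra contains a projection equivalent to $1$. This includes the Calkin algebra and the $\sigma$-finite factors of type~III.

\section{Two counterexamples}

One might hope that a Lipschitz map failing (\ref{DE}) is bi-Lipschitz on a ball of some copy of $C(S)$, or at least on a nonlinear image of such a ball. Every infinite-dimensional ball contains a Hilbert cube, so the next result excludes both possibilities.

\begin{prop}\label{P4}
Let $S$ be a compact metric space without isolated points. There is a Lipschitz map $T\colon C(S)\to C(S)$ with the maximal defect $\delta(T)=2$ that is not injective on any subset homeomorphic to the Hilbert cube.
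\end{prop}

\begin{proof}
We regard $X=C(S)$ as a real space. Call a map on $X$ {\em finitely determined at\/} $x_0$ if, on some neighbourhood of $x_0$, it factors through a continuous map into some $\R^d$.

By Aharoni's theorem \cite{Aha} there is a bi-Lipschitz embedding $F\colon X\to c_0$. Since $X$ is an absolute Lipschitz retract \cite{Lin}, there is a Lipschitz map $R\colon c_0\to X$ with $RF=\Id$. Let $\Theta_\tau\colon c_0\to c_0$ apply $t\mapsto\operatorname{sign}(t)(|t|-\tau)_+$ to each coordinate. This map is $1$-Lipschitz, moves points by at most $\tau$, and locally takes values in a finite-dimensional subspace. So the maps $R\Theta_\tau F$ are finitely determined everywhere, have Lipschitz constants bounded by some $C$, and tend uniformly to $\Id$ as $\tau\to0$.

Fix $s_0\in S$ and put $\ell_0(x)=\re x(s_0)$. Let $\mathcal L$ consist of the functionals $\ell_0+(f-f(\one)\ell_0)/4$, where $f$ runs through a countable subset of $B_{X^*}$ that contains $0$ and separates points. Then $\mathcal L$ separates points, and $\ell(\one)=1$ and $\|\ell-\ell_0\|\le1/2$ for all $\ell\in\mathcal L$. Enumerate $\mathcal L\times\mathbb Q$ as $(\ell_n,t_n)_{n\ge1}$ and put
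$$
W_n=\{x\in X: |\ell_n(x)-t_n|<3^{-n}\}.
$$

We first construct a $1$-Lipschitz function $\varphi\colon X\to\R$ that is $\frac12$-Lipschitz on each $W_n$ and satisfies $|\varphi-\ell_0|\le1$. Let $\theta_n$ be the truncation of $\R$ to $[-2\cdot3^{-n},2\cdot3^{-n}]$, and put
$$
\Phi_n(x)=x-\theta_n(\ell_n(x)-t_n)\one,\qquad\varphi_m=\ell_0\circ\Phi_1\circ\dots\circ\Phi_m .
$$
Each $\Phi_n$ is piecewise affine. Its linear part is $\Id-\ell_n(\cdot)\one$ on the middle piece and $\Id$ on the other two. Now $\ell_0\circ(\Id-\ell_j(\cdot)\one)=\ell_0-\ell_j$, and this functional annihilates $\one$, so further factors do not change it. Hence the linear part of $\varphi_m$ on each of its finitely many pieces is $\ell_0$ or one of the $\ell_0-\ell_j$, and $\varphi_m$ is $1$-Lipschitz.

If $x\in W_n$ and $m\ge n$, then $\Phi_{n+1}\circ\dots\circ\Phi_m(x)=x+\tau\one$ with $|\tau|\le3^{-n}$. This point lies in the interior of the middle piece of $\Phi_n$. So only the linear parts $\ell_0-\ell_j$ occur on the convex set $W_n$, and $\varphi_m$ is $\frac12$-Lipschitz there. Finally, $|\varphi_m-\varphi_{m-1}|\le2\cdot3^{-m}$, where $\varphi_0=\ell_0$. Thus $\varphi=\lim\varphi_m$ has the required properties.

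Choose Lipschitz functions $a_n\colon X\to[0,1]$ with closed support in $W_n$ that equal $1$ near the hyperplane $H_n=\{\ell_n=t_n\}$. Put $b_n=a_n\prod_{j<n}(1-a_j)$, so that $\sum b_n\le1$. Choose $C$-Lipschitz maps $Q_n$, finitely determined everywhere, with
$$
\sup_x\|Q_nx-x\|\le2^{-n}/(1+\|b_n\|),
$$
where $\|b_n\|$ is the Lipschitz constant of $b_n$. The maps $K_m=\sum_{n\le m}b_n\,(Q_n-\Id)$ are $(C+2)$-Lipschitz and converge uniformly to a bounded map $K$. With $B=2(C+2)$ define
$$
Tx=B\varphi(x)\one-x-Kx .
$$

On each $W_n$ the map $B\varphi(\cdot)\one-K_m$ has Lipschitz constant at most $B/2+C+2=B$. Near a point outside $W_1\cup\dots\cup W_m$ the map $K_m$ vanishes, so the same bound holds there. A locally $B$-Lipschitz map on $X$ is $B$-Lipschitz, and letting $m\to\infty$ we get $\|\Id+T\|\le B$. On the other hand, $T$ differs by a bounded map from the real-linear operator $B\ell_0(\cdot)\one-\Id$. The latter has norm $B+1$, as is seen from a norm-one function equal to $1$ at $s_0$ and to $-1$ at another point. Hence $\|T\|\ge B+1$ and $\delta(T)=2$.

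Near a point of $H_n$ we have $b_1+\dots+b_n=1$ and $b_j=0$ for $j>n$. There
$$
Tx=B\varphi(x)\one-\sum_{j\le n}b_j(x)Q_jx,
$$
so $T$ is finitely determined at every point of every $H_n$.

Let $H\subset X$ be homeomorphic to the Hilbert cube. Some $\ell\in\mathcal L$ is nonconstant on the connected set $H$ and so takes a rational value on it. Thus $H$ meets some $H_n$, and on a nonempty relatively open subset of $H$ the map $T$ factors through a continuous map into some $\R^d$. That subset contains a topological $d$-sphere, on which $T$ is not injective by the Borsuk--Ulam theorem.
\end{proof}

Our second example shows that the Daugavet property alone does not imply Corollary~\ref{C1}, not even for compact maps.

\begin{prop}\label{P5}
There are a real Banach space $Z$ with the Daugavet property and a Lipschitz map $T\colon Z\to Z$, carrying bounded sets to relatively compact sets, such that $\|T\|=3$ and $\|\Id+T\|\le5/2$.
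\end{prop}

\begin{proof}
Refining a construction of Bourgain and Rosenthal \cite{BR}, Kadets and Werner \cite[Th.~2.5]{KW} found a closed subspace $E$ of $L^1$, over a probability space, that contains the constants, has the Daugavet property, and whose unit ball is totally bounded for convergence in measure. Let $Z=E\times L^1$ with the norm
$$
\|(x,y)\|=\|x+y\|_1+2\|y\|_1 .
$$
Note that $\|x\|_1\le\|(x,y)\|$. Put $T(x,y)=(0,-\tau\circ x)$, where $\tau$ is the truncation of $\R$ to $[-1,1]$. Truncation is uniformly continuous from convergence in measure to the $L^1$-norm. Hence $T$ maps bounded sets to relatively compact sets.

For an increment $(h,k)$ put $d=\tau\circ(x+h)-\tau\circ x$, so that $|d|+|h-d|=|h|$. The corresponding increment of $T$ has norm $3\|d\|_1\le3\|(h,k)\|$, with equality for $x=k=0$ and $h=\one$. Thus $\|T\|=3$. The increment of $\Id+T$ has norm
\begin{align*}
\|h+k-d\|_1+2\|k-d\|_1&\le2\|h\|_1+3\|k\|_1\\
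&\le2\|h+k\|_1+5\|k\|_1\le\tfrac52\|(h,k)\| .
\end{align*}

It remains to verify the Daugavet property of $Z$. We use its characterization by slices (\cite{KSSW}; see also \cite[Lemma~1]{Shv}). It holds if and only if, for every unit vector $z'$ and every $\eps>0$, each slice of the unit ball contains a point $z''$ with $\|z'+z''\|\ge2-\eps$. In that case each slice even contains a slice consisting of such points.

Fix a norm-one functional $\Phi\in Z^*$ and $\eta>0$. Consider the vectors $z=(x,\theta x)$ with $x\in E$, $\|x\|_1=1$, $x\neq0$ a.e.\ and $\theta\in L^\infty$. Their positive multiples are dense in $Z$, because for $x\in E$ we have $x+t\one\neq0$ a.e.\ for all but countably many $t$. Choose such a $z$ with $\Phi(z)>(1-\eta)\|z\|$. The weight $\varrho=|1+\theta|+2|\theta|$ is bounded and at least $1$, and $\|(x',\theta x')\|=\int\varrho|x'|$ for all $x'\in E$.

Let $\eps>0$. We apply the slice characterization twice in $E$, and then the Hahn--Banach theorem. This gives a convex combination $\sum\lambda_ix_i$ within $\eps$ of $x$, where $x_i\in B_E$ and $\|x_i\pm x\|_1\ge2-\eps$. From $|a+b|+|a-b|=2\max(|a|,|b|)$ we get
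\begin{equation}\label{spiky}
\|x_i\|_1\ge1-\eps,\qquad\int\min(|x|,|x_i|)\le\eps .
\end{equation}
The function $m=\sum\lambda_i|x_i|$ dominates $|\sum\lambda_ix_i|$ and has integral at most $1$, so $\|m-|x|\|_1\le2\eps$. Put $z_i=(x_i,\theta x_i)$. As $\eps\to0$ we have
$$
\sum\lambda_iz_i\to z,\qquad\sum\lambda_i\|z_i\|=\int\varrho m\to\|z\| .
$$
Thus for every small $\eps$ some $z_i/\|z_i\|$ lies in the slice $\{\Phi>1-\eta\}$.

Since $x\neq0$ a.e., (\ref{spiky}) shows that these unit vectors tend to $0$ in measure as $\eps\to0$. The map $(x,y)\mapsto(x+y,2y)$ embeds $Z$ isometrically into an $L^1$-space. There the norm of the sum of a fixed unit vector and unit vectors tending to $0$ in measure converges to $2$. Hence $Z$ has the Daugavet property.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Aha} I.~Aharoni, Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$, {\em Israel J. Math.} 19 (1974), 284--291.

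\bibitem{AAP} C.~A. Akemann, J.~Anderson and G.~K. Pedersen, Excising states of $C^*$-algebras, {\em Canad. J. Math.} 38 (1986), 1239--1260.

\bibitem{BJLPS} S.~Bates, W.~B. Johnson, J.~Lindenstrauss, D.~Preiss and G.~Schechtman, Affine approximation of Lipschitz functions and nonlinear quotients, {\em Geom. Funct. Anal.} 9 (1999), 1092--1127.

\bibitem{BL} Y.~Benyamini and J.~Lindenstrauss, {\em Geometric Nonlinear Functional Analysis}, Vol.~1, Amer. Math. Soc., 2000.

\bibitem{BR} J.~Bourgain and H.~P. Rosenthal, Martingales valued in certain subspaces of $L^1$, {\em Israel J. Math.} 37 (1980), 54--75.

\bibitem{Dau} I.~K. Daugavet, On a property of completely continuous operators in the space $C$, {\em Uspekhi Mat. Nauk} 18.5 (1963), 157--158.

\bibitem{FC} {\em Finite-codimensional geometry and nonlinear rigidity in Banach spaces}, preprint, arXiv:2612.43981.

\bibitem{KMMW} V.~Kadets, M.~Mart\'{\i}n, J.~Mer\'{\i} and D.~Werner, Lipschitz slices and the Daugavet equation for Lipschitz operators, {\em Proc. Amer. Math. Soc.} 143 (2015), 5281--5292.

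\bibitem{KP} V.~Kadets and M.~Popov, The Daugavet property for narrow operators in rich subspaces of $C[0,1]$ and $L_1[0,1]$, {\em St. Petersburg Math. J.} 8 (1997), 571--584.

\bibitem{KSSW} V.~Kadets, R.~Shvidkoy, G.~Sirotkin and D.~Werner, Banach spaces with the Daugavet property, {\em Trans. Amer. Math. Soc.} 352 (2000), 855--873.

\bibitem{KSW} V.~Kadets, R.~Shvidkoy and D.~Werner, Narrow operators and rich subspaces of Banach spaces with the Daugavet property, {\em Studia Math.} 147 (2001), 269--298.

\bibitem{KW} V.~Kadets and D.~Werner, A Banach space with the Schur and the Daugavet property, {\em Proc. Amer. Math. Soc.} 132 (2004), 1765--1773.

\bibitem{KaPe} R.~V. Kadison and G.~K. Pedersen, Means and convex combinations of unitary operators, {\em Math. Scand.} 57 (1985), 249--266.

\bibitem{Lin} J.~Lindenstrauss, On nonlinear projections in Banach spaces, {\em Michigan Math. J.} 11 (1964), 263--287.

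\bibitem{Oik} T.~Oikhberg, The Daugavet property of $C^*$-algebras and non-commutative $L_p$-spaces, {\em Positivity} 6 (2002), 59--73.

\bibitem{Ped} G.~K. Pedersen, {\em $C^*$-Algebras and Their Automorphism Groups}, Academic Press, 1979.

\bibitem{PS} A.~Pe{\l}czy\'nski and Z.~Semadeni, Spaces of continuous functions (III), {\em Studia Math.} 18 (1959), 211--222.

\bibitem{Shv} R.~V. Shvidkoy, Geometric aspects of the Daugavet property, {\em J. Funct. Anal.} 176 (2000), 198--212; arXiv:math/9903098.

\bibitem{WW} L.~Weis and D.~Werner, The Daugavet equation for operators not fixing a copy of $C(S)$, arXiv:math/9606211; published as: The Daugavet equation for operators not fixing a copy of $C[0,1]$, {\em J. Operator Theory} 39 (1998), 89--98.

\end{thebibliography}

\end{document}
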